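\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\cca}{cca}
\DeclareMathOperator{\wu}{wu}
\DeclareMathOperator{\wus}{wus}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\wbs}{wbs}
\DeclareMathOperator{\wck}{wck}
\DeclareMathOperator{\dist}{dist}
\newcommand{\tca}{\widetilde{\ca}}
\newcommand{\tcca}{\widetilde{\cca}}
\newcommand{\twu}{\widetilde{\wu}}

\begin{document}

\title[Weak Banach-Saks sets]{A short proof of the quantitative characterization of weak Banach-Saks sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with the original constants, of the theorem of Bendov\'a, Kalenda and Spurn\'y which compares Ces\`aro convergence, uniform weak convergence and $\ell_1$-spreading models. Its only tools are Mazur's theorem and the classical Ramsey theorem. We also shorten the proofs of their dichotomy for the unit ball and of their estimates by measures of non-compactness.
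\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a real Banach space. A bounded set $A\subset X$ is a \emph{weak Banach-Saks set} if from every sequence in $A$ with a weak limit in $X$ one can select a subsequence whose arithmetic means converge in norm. If the closed unit ball $B_X$ is such a set, $X$ has the \emph{weak Banach-Saks property}.

Two descriptions of these sets are classical. Rosenthal \cite{R76} found one in terms of $\ell_1$-spreading models, and Mercourakis \cite{M} one in terms of uniform weak convergence; see also \cite[Section 2]{LRT}. Bendov\'a, Kalenda and Spurn\'y attached a quantity to each of the three conditions (the definitions are recalled in the next section) and proved in \cite[Theorem 4.1]{BKS} that
\[
\sm(A)\le\tfrac12\wbs(A)\le\wus(A)\le2\sm(A).
\]

The difficulty lies in the last inequality. Its proof in \cite{BKS} has two stages. The first is a partial unconditionality result of Argyros, Mercourakis and Tsarpalias \cite[Lemma 2.4.7]{AMT}, quoted without proof. It replaces a functional which is large on finitely many terms of a suitable subsequence by one whose absolute values on all the other terms have a small sum. The second is a dichotomy for hereditary families of finite sets. Silber's extension to higher orders \cite{S} depends on the same result of \cite{AMT}, and the qualitative argument in \cite{LRT} rests on the theory of barriers. One can also go through the Brunel--Sucheston construction \cite{BrS,BL}. Then one has to extract a spreading model, prove that it is suppression unconditional, derive a lower estimate for positive coefficients, and transfer the outcome back to the sequence.

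In this note we replace all of these steps by a single finite colouring (Lemma~\ref{L:main}). No functional has to be improved and no limit norm is constructed. We find one functional which is alternately large and small along $2n$ terms. By omitting terms it produces every pattern of length $n$, and Ramsey's theorem lets us assume that a pattern which occurs somewhere occurs everywhere.

The ingredients have a history. The passage from alternation to arbitrary patterns is borrowed from model theory, where it characterizes the independence property; see \cite[Section 2.1]{Si}. The passage from patterns to an $\ell_1$-estimate is Rosenthal's \cite{R74}, as is the use of independence for the Banach-Saks property \cite{R76}. Small convex combinations are inserted between terms also in the usual proof that spreading models of weakly null sequences are unconditional. Our contribution is the direct route from $\wus$ to $\sm$ which these ideas yield together. For the two easy inequalities we condense the arguments of \cite{BKS}.

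The complete proof is in Section~\ref{S:main}. The later sections, which it does not use, treat the two other results announced in the abstract of \cite{BKS} and the optimality of the constants.

\section{Preliminaries}

We keep the notation of \cite{BKS}. For a bounded sequence $(x_k)$ in $X$ put
\[
\ca(x_k)=\inf_{n}\sup_{k,l\ge n}\norm{x_k-x_l},\qquad
\cca(x_k)=\ca\Big(\frac{x_1+\dots+x_k}k\Big).
\]
If $x_k\to x$ weakly, let $\wu(x_k)$ be the infimum of those $c>0$ for which
\[
\sup_{f\in B_{X^*}}\#\{k\in\N: |f(x_k-x)|>c\}<\infty .
\]
The infima of these three quantities over all subsequences of $(x_k)$ are denoted by $\tca(x_k)$, $\tcca(x_k)$ and $\twu(x_k)$. None of them is affected by subtracting a fixed vector from all the terms.

For $E,F\subset\N$ we write $E<F$ if each element of $E$ is smaller than each element of $F$. A nonempty finite set $F\subset\N$ is \emph{admissible} if $\#F\le\min F$. We call it \emph{$\delta$-good} for $(x_k)$ if
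\[
\Big\|\sum_{k\in F}a_kx_k\Big\|\ge\delta\sum_{k\in F}|a_k|\qquad\text{for all real }(a_k)_{k\in F}.
\]
The sequence \emph{generates an $\ell_1$-spreading model with $\delta>0$} if all admissible sets are $\delta$-good. We will verify this by diagonalization:
\begin{itemize}
\item[(D)] If $L_1\supset L_2\supset\cdots$ are infinite subsets of $\N$ and every $n$-element subset of $L_n$ is $\delta$-good, then a subsequence of $(x_k)$ generates an $\ell_1$-spreading model with $\delta$.
\end{itemize}
Indeed, choose $k_1<k_2<\cdots$ with $k_i\in L_i$. If $F$ is admissible and $\#F=n$, then $\{k_i:i\in F\}$ is an $n$-element subset of $L_n$.

For a bounded set $A\subset X$ put
\[
\wbs(A)=\sup\tcca(x_k),\qquad \wus(A)=\sup\twu(x_k),
\]
where $(x_k)$ runs through the weakly convergent sequences in $A$. Let $\sm(A)$ be the supremum of those $\delta>0$ for which $A$ contains a sequence $(x_k)$ with a weak limit $x\in X$ such that $(x_k-x)$ generates an $\ell_1$-spreading model with $\delta$. Throughout, $\sup\emptyset=0$.

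Two classical theorems will be used. \emph{Mazur's theorem} gives, for a weakly null sequence, convex combinations of its terms with arbitrarily small norm. \emph{Ramsey's theorem} \cite{Ra} says that if the $n$-element subsets of an infinite set are coloured by finitely many colours, then there is an infinite subset all of whose $n$-element subsets have the same colour.

\section{The characterization of weak Banach-Saks sets}\label{S:main}

This section is devoted to the following result, which is \cite[Theorem 4.1]{BKS}.

\begin{thm}\label{T:main}
Every bounded subset $A$ of a Banach space satisfies
\[
\sm(A)\le\tfrac12\wbs(A)\le\wus(A)\le2\sm(A).
\]
\end{thm}

Each inequality comes from one lemma on sequences. We begin with the last one.

\begin{lemma}\label{L:main}
If $(x_k)$ is weakly null and $\twu(x_k)>2\delta>0$, then a subsequence of $(x_k)$ generates an $\ell_1$-spreading model with $\delta$.
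\end{lemma}

\begin{proof}
Choose $\ep>0$ such that $c=2\delta+\ep<\twu(x_k)$. By (D) it suffices to find, for given $n$, inside a given infinite subset of $\N$, an infinite set $L$ whose $n$-element subsets are $\delta$-good.

Say that $\{k_1<\dots<k_n\}$ \emph{realizes} a set $P\subset\{1,\dots,n\}$ if some $f\in B_{X^*}$ satisfies
\[
f(x_{k_i})>c\quad\text{for }i\in P,\qquad f(x_{k_i})<\ep\quad\text{for }i\notin P.
\]
Colour each $n$-element set by the family of all $P$ which it realizes. Let $L$ be an infinite homogeneous subset provided by Ramsey's theorem.

We claim that every $n$-element subset of $L$ realizes every $P$. By Mazur's theorem there are elements $p_j$ and finite subsets $I_j$ of $L$ such that
\[
p_1<I_1<p_2<I_2<\cdots
\]
and, for each $j$, some convex combination of $(x_k)_{k\in I_j}$ has norm less than $\ep$. Since $\wu(x_{p_j})>c$, some $f\in B_{X^*}$ satisfies $|f(x_{p_j})|>c$ for at least $2n$ indices $j$. After a possible change of the sign of $f$, we have $f(x_{p_j})>c$ for $n$ indices $j_1<\dots<j_n$. By the choice of $I_{j_i}$ there is $q_i\in I_{j_i}$ with $f(x_{q_i})<\ep$. Thus $f(x_k)$ is alternately above $c$ and below $\ep$ as $k$ runs through
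\[
p_{j_1}<q_1<p_{j_2}<q_2<\dots<p_{j_n}<q_n.
\]
Given $P$, select $p_{j_i}$ for $i\in P$ and $q_i$ for $i\notin P$. The selected set realizes $P$, so by homogeneity all $n$-element subsets of $L$ do. This proves the claim.

Now take $k_1<\dots<k_n$ in $L$ and real numbers $a_1,\dots,a_n$. Let $g,h\in B_{X^*}$ witness that $\{k_1,\dots,k_n\}$ realizes $P=\{i:a_i\ge0\}$ and its complement, respectively. Then $(g-h)(x_{k_i})$ is greater than $2\delta$ for $i\in P$ and less than $-2\delta$ for $i\notin P$. Hence
\[
\Big\|\sum_{i=1}^na_ix_{k_i}\Big\|\ge\frac12\sum_{i=1}^na_i\,(g-h)(x_{k_i})\ge\delta\sum_{i=1}^n|a_i|.\qedhere
\]
\end{proof}

The other two lemmas are direct estimates (cf.\ \cite[Lemmas 4.4 and 4.5]{BKS}). In both proofs $K=\sup_k\norm{x_k}$.

\begin{lemma}\label{L:wu}
If $(x_k)$ is weakly null, then $\cca(x_k)\le2\wu(x_k)$.
\end{lemma}

\begin{proof}
Let $c>\wu(x_k)$. There is $N$ such that each $f\in B_{X^*}$ satisfies $|f(x_k)|\le c$ with at most $N$ exceptions. So $\norm{\frac1n(x_1+\dots+x_n)}\le c+NK/n$ for all $n$, and $\cca(x_k)\le2c$.
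\end{proof}

\begin{lemma}\label{L:sm}
If a bounded sequence $(x_k)$ generates an $\ell_1$-spreading model with $\delta$, then $\tcca(x_{k^3})\ge2\delta$.
\end{lemma}

\begin{proof}
Let $(x_{r_k})$ be a subsequence of $(x_{k^3})$ and let $s_n$ be its arithmetic means. For $N\ge2$ we have $s_{N^2}-s_{N^3}=\sum_{k\le N^3}a_kx_{r_k}$, where $a_k=N^{-2}-N^{-3}$ for $k\le N^2$ and $a_k=-N^{-3}$ otherwise. The sum of all $|a_k|$ is $2-2/N$, and the first $N$ of them contribute at most $1/N$. The set $\{r_k:N<k\le N^3\}$ is admissible because $r_k\ge k^3$. Therefore
\[
\norm{s_{N^2}-s_{N^3}}\ge\delta\Big(2-\frac3N\Big)-\frac KN,
\]
and letting $N\to\infty$ we get $\cca(x_{r_k})\ge2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $(x_k)$ be any sequence in $A$ with a weak limit $x$. Its subsequences again lie in $A$ and converge weakly to $x$. So Lemmas~\ref{L:sm} and~\ref{L:main}, applied to $(x_k-x)$, give the first and the third inequality. Lemma~\ref{L:wu}, applied to all subsequences of $(x_k-x)$, gives $\tcca(x_k)\le2\twu(x_k)$ and hence the second one.
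\end{proof}

As in \cite[Corollary 4.3]{BKS}, the qualitative characterization follows.

\begin{cor}\label{C:zero}
A bounded set $A$ is a weak Banach-Saks set if and only if $\wbs(A)=0$.
\end{cor}

\begin{proof}
Necessity is clear. If $\wbs(A)=0$, then $\wus(A)=0$ by the theorem. A weakly convergent sequence in $A$ thus has nested subsequences, the $n$-th of which satisfies $\wu<1/n$. The quantity $\wu$ ignores finitely many terms and does not increase on subsequences, so it vanishes on the diagonal sequence. By Lemma~\ref{L:wu} the means of that sequence converge.
\end{proof}

\section{The case of the unit ball}

Next we prove the dichotomy from \cite[Theorem 5.1]{BKS}.

\begin{thm}\label{T:ball}
If $X$ has the weak Banach-Saks property, then $\wbs(B_X)=0$. If it does not, then $\wbs(B_X)=2$.
\end{thm}

Like \cite[Lemma 5.3]{BKS}, we use the blocking argument of James \cite{J}. We apply it to the sequence itself, so that neither a basic subsequence nor a Brunel--Sucheston model is needed.

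\begin{lemma}\label{L:james}
Suppose that a weakly null sequence $(x_k)$ in $X$ generates an $\ell_1$-spreading model with some constant, and let $0<\theta<1$. Then some weakly null sequence in $B_X$ generates an $\ell_1$-spreading model with $\theta$.
\end{lemma}

\begin{proof}
Let $\Delta$ consist of those $\delta>0$ such that, for each $n$, all sets with at most $n$ elements and with sufficiently large minimum are $\delta$-good for $(x_k)$. The set $\Delta$ is nonempty and bounded by $\sup_k\norm{x_k}$, so there is $\delta\in\Delta$ with $\delta/\theta\notin\Delta$.

As $\delta/\theta\notin\Delta$, there are $n$, sets $F_1<F_2<\cdots$ with at most $n$ elements each, and vectors
\[
u_j=\sum_{k\in F_j}a_kx_k\quad\text{with}\quad\sum_{k\in F_j}|a_k|=\frac\theta\delta\quad\text{and}\quad\norm{u_j}<1.
\]
They tend weakly to zero, since $|f(u_j)|\le\frac\theta\delta\max_{k\in F_j}|f(x_k)|$ for $f\in X^*$. Fix $N$. If $\#G=N$, then $\bigcup_{j\in G}F_j$ has at most $nN$ elements. As $\delta\in\Delta$, this union is $\delta$-good once $\min G$ is large enough, and then
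\[
\Big\|\sum_{j\in G}b_ju_j\Big\|\ge\delta\sum_{j\in G}|b_j|\sum_{k\in F_j}|a_k|=\theta\sum_{j\in G}|b_j|
\]
for all real $b_j$. It remains to apply (D) to $(u_j)$ and suitable tails of $\N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ball}]
The first assertion and the bound $\wbs(B_X)\le2$ are trivial. If $X$ fails the weak Banach-Saks property, then $\sm(B_X)>0$ by Corollary~\ref{C:zero} and Theorem~\ref{T:main}. Lemma~\ref{L:james} improves this to $\sm(B_X)\ge1$, and Theorem~\ref{T:main} gives $\wbs(B_X)\ge2$.
\end{proof}

\section{Comparison with measures of non-compactness}

For a bounded set $A\subset X$ let $\bs(A)$, $\beta(A)$ and $\wck_X(A)$ be the suprema, over all sequences $(x_k)$ in $A$, of $\tcca(x_k)$, of $\tca(x_k)$, and of the distance from $X$ to the set of weak$^*$ cluster points of $(x_k)$ in $X^{**}$, respectively. The following is \cite[Theorem 3.1]{BKS}.

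\begin{thm}
Every bounded set $A\subset X$ satisfies
\[
\max\{\wck_X(A),\wbs(A)\}\le\bs(A)\le\beta(A).
\]
\end{thm}

We test the means by functionals as in \cite{BKS}. Choosing these functionals directly makes the separable reduction and the appeal to \cite[Theorem 6.1]{CKS} unnecessary.

\begin{proof}
If $c>\ca(x_k)$, then the convex hull of some tail of $(x_k)$ has diameter at most $c$, and the distance of the $n$-th mean from this hull tends to zero. Hence $\cca(x_k)\le\ca(x_k)$, which yields $\bs(A)\le\beta(A)$. Clearly $\wbs(A)\le\bs(A)$.

Let $0<c<\wck_X(A)$. Some sequence $(x_k)$ in $A$ has a weak$^*$ cluster point $x^{**}$ with $\dist(x^{**},X)>c$. The space $Y_j=\operatorname{span}\{x_1,\dots,x_j\}$ is finite-dimensional, so the norm of $x^{**}$ on $Y_j^\perp$ equals $\dist(x^{**},Y_j)>c$. Pick $f_j\in B_{X^*}\cap Y_j^\perp$ with $x^{**}(f_j)>c$, and then $k_1<k_2<\cdots$ with $f_j(x_{k_i})>c$ for $j\le i$. Let $s_n$ be the means of any subsequence of $(x_{k_i})$. For each $n$ there is $j$ with $f_j(s_n)=0$, whence
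\[
\liminf_m\norm{s_m-s_n}\ge\liminf_m f_j(s_m)\ge c.
\]
Thus $\bs(A)\ge\tcca(x_{k_i})\ge c$.
\end{proof}

\section{Final remarks}

The factor $\frac12$ in the last line of the proof of Lemma~\ref{L:main} cannot be avoided. We show this by a variant of the Schreier space; for other examples on the limits of these estimates see \cite{S}. In our example the first inequality of Theorem~\ref{T:main} is strict, a possibility left open in \cite[Section 6]{BKS}.

\begin{example}
There is a bounded set $A$ with $\sm(A)=\frac12$, $\wbs(A)=2$ and $\wus(A)=1$.
\end{example}

\begin{proof}
Let $X$ be the completion of $c_{00}$ in the norm
\[
\norm a=\sup\Big\{\Big|\sum_{k\in E}a_k-\sum_{k\in G}a_k\Big|: E<G,\ E\cup G\text{ admissible}\Big\},
\]
where $E$ or $G$ may be empty. Let $A$ consist of the unit vectors $e_k$.

The sequence $(e_k)$ is weakly null. Otherwise there are $f\in X^*$, $\eta>0$ and nonempty finite sets $I_1<I_2<\cdots$ on which $f(e_k)>\eta$, with $\#I_{j+1}\ge\max I_j$. Let $u_j$ be the average of $(e_k)_{k\in I_j}$. An admissible set which first meets $I_j$ has at most $\max I_j$ elements, and the coordinates of all later averages are at most $1/\max I_j$. So $\norm{u_1+\dots+u_n}\le2$ for all $n$, contradicting $f(u_1+\dots+u_n)>n\eta$.

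In the proof of Lemma~\ref{L:sm} the $\ell_1$-estimate is used only for coefficients with one change of sign. For these it holds for $(e_k)$ with $\delta=1$. Hence $\wbs(A)\ge2$.

Suppose that $x_k\in A$ and $(x_k-x)$ generates an $\ell_1$-spreading model with $\delta$. Then $x_{2n},\dots,x_{4n-1}$ are distinct, so they are $e_{k_1},\dots,e_{k_{2n}}$ in some order, with $k_1<\dots<k_{2n}$. The vector $x$ cancels in the alternating sum, and therefore
\[
2n\delta\le\Big\|\sum_{i=1}^{2n}(-1)^ie_{k_i}\Big\|
\le\max_{0\le t\le2n}\Big(\Big\lceil\frac t2\Big\rceil+\Big\lceil\frac{2n-t}2\Big\rceil\Big)=n+1.
\]
As $n$ is arbitrary, $\sm(A)\le\frac12$. Now Theorem~\ref{T:main} gives
\[
1\le\tfrac12\wbs(A)\le\wus(A)\le2\sm(A)\le1.\qedhere
\]
\end{proof}

\end{document}
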